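\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\setenumerate[1]{label=(\arabic*)}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Cylinders over curves as affine hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth connected hypersurface in $\C^N$ with positive irregularity and second Betti number zero is the preimage of a smooth plane curve under a polynomial map to $\C^2$. It follows that a cylinder $C\times\C^m$ over a smooth affine curve is a hypersurface only if $C$ is a plane curve. Hence in every positive dimension there are smooth affine varieties with trivial tangent bundle that are not even stably hypersurfaces. As a second application, we prove an analogue of the Abhyankar--Sathaye conjecture in higher genus: every closed embedding of the smooth surface $y^2=x^5-x$ of $\C^3$ into $\C^3$ extends to an automorphism.
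\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results and applications}

This article deals with the existence and the uniqueness of closed algebraic embeddings of codimension one into complex affine space.

A smooth hypersurface of $\C^N$ has stably trivial tangent bundle. The converse fails for curves, because the theory of Abhyankar and Moh restricts the pole orders of functions on a plane curve with one place at infinity \cite{Ab,Sa}. That obstruction is specific to the plane, so it leaves the stable problem open:

\begin{quote}
\emph{If a smooth affine variety $Y$ has trivial tangent bundle, is $Y\times\C^m$ a hypersurface for some $m$?}
\end{quote}

As for uniqueness, a hypersurface $X\subset\C^N$ has the \emph{Abhyankar--Moh property} if every closed embedding $X\to\C^N$ extends to an automorphism of $\C^N$. A line in the plane has it \cite{AM,Su}. The Abhyankar--Sathaye conjecture predicts it for hyperplanes, and counterexamples for $N\geq4$ have been announced in \cite{OAI}. Jelonek \cite{Je} proved the property for the union of the coordinate hyperplanes, which is singular and reducible. This leads to the second problem:

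\begin{quote}
\emph{Is there a smooth irreducible hypersurface of dimension at least two with the Abhyankar--Moh property?}
\end{quote}

We answer the first question in the negative (Corollary~\ref{cor:stable}) and the second in the affirmative (Corollary~\ref{cor:AMP}). We have not found an answer to either in the literature.

Both answers come from a structure theorem (Theorem~\ref{th:main}). If a smooth connected hypersurface $F=0$ has positive irregularity and $b_2=0$, then $F$ is a polynomial in just two polynomials $u$ and $v$. Nothing is assumed about the degree or the shape of $F$, or about the number of variables.

The closest earlier result on cylinders that we know is due to Makar-Limanov, van Rossum, Shpilrain and Yu \cite{MRSY}: two plane curves are equivalent if the cylinders over them are equivalent. There the embeddings are cylindrical by hypothesis, whereas ours are arbitrary.

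\subsection{Method of proof}

We study all the fibres $X_t=\{F=t\}$ together. The condition $b_2(X_0)=0$ forces the monodromy around every nonzero value to be trivial on $H^2(X_t)$. The irregularity of $X_0$ forces one of these monodromies to be nontrivial on $H^1(X_t)$. Hence many cup products vanish, and $X_t$ fibres over a curve.

The central step (Lemma~\ref{lem:main}) recovers functions from divisors: an irreducible polynomial whose zero set is vertical for this fibration is itself a function on the base. So the polynomials coming from the base form a factorially closed subring, which turns out to be $\C[u,v]$. For $N=3$ we then find a third coordinate by showing that the map $(u,v)$ has no vanishing cycles.

\subsection{Acknowledgements}

Several ideas are borrowed. The topology of one fibre was used to control the others by Suzuki \cite{Su} and by Lin and Zaidenberg \cite{LZ}. The count of vanishing cycles in Section~\ref{sec:monodromy} is a compactly supported form of results of Neumann and Norbury \cite{NN} and of Dimca and N\'emethi \cite{DN}. The passage from cup products to pencils follows Castelnuovo and de Franchis, as developed in \cite{Ca,Ar}. In Section~\ref{sec:reducible} we reprove, in the form we need, facts on quotients by additive group actions due to Bonnet \cite{Bo} and to Kaliman and Saveliev \cite{KS}.

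\section{Notation and setup}

Varieties are complex and quasi-projective. Homology and cohomology have rational coefficients unless stated otherwise. For perverse sheaves, Artin vanishing, and nearby and vanishing cycles we refer to \cite{Di}. The functors $\psi$ and $\phi$ are shifted so as to preserve perversity.

\subsection{One-forms}

Let $Y$ be smooth and connected, and let $\overline Y$ be a smooth projective compactification with normal crossing boundary. We use the mixed Hodge theory of \cite{De}. The \emph{irregularity} of $Y$ is $q(Y)=h^{1,0}(\overline Y)$, and $W_1H^1(Y)=H^1(\overline Y)$.

Every $a\in H^1(Y;\R)$ is uniquely the sum of a logarithmic one-form $\omega(a)$ and an antiholomorphic form on $\overline Y$. The map $\omega$ is $\R$-linear and injective. It maps $H^1(\overline Y;\R)$ onto the space of holomorphic one-forms on $\overline Y$.

\begin{lemma}\label{lem:cup}
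If $a,b\in H^1(Y;\R)$ and $a\cup b=0$, then the form $\omega(a)\wedge\omega(b)$ is identically zero.
\end{lemma}

\begin{proof}
The cup product respects Deligne's bigrading $I^{p,q}$. Logarithmic one-forms lie in $I^{1,0}\oplus I^{1,1}$, and antiholomorphic ones lie in $I^{0,1}$. So the class of $\omega(a)\wedge\omega(b)$ is the component of $a\cup b$ in $\bigoplus_q I^{2,q}$. A logarithmic form with zero class is zero.
\end{proof}

\subsection{Hypersurfaces and monodromy}\label{sec:setup}

Let $R=\C[x_1,\dots,x_N]$ with $N\geq2$, and put $n=N-1$. Let $F\in R$ be irreducible with smooth zero set, and write $X_t=\{F=t\}$. Then $dF$ vanishes nowhere on $X_0$. Being irreducible, $F$ is not a polynomial of degree greater than one in another polynomial. So the general $X_t$ is irreducible.

Extend $F$ to a morphism $\overline W\to\mathbb{P}^1$ on a smooth projective compactification of $\C^N$ with normal crossing boundary. Choose a finite set $\Lambda\subset\C$ containing $0$ such that, over $\C\setminus\Lambda$, this morphism is smooth and the boundary has relative normal crossings. Everything below holds for any such $\Lambda$, so we may enlarge $\Lambda$ when convenient.

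Take a base point $t$ close to $0$. Choose simple loops around the points $c\in\Lambda$ that generate $\pi_1(\C\setminus\Lambda,t)$, the loop around $0$ being a small circle. Let $T_c$ be the corresponding monodromy operators. They are automorphisms of the ring $H^*(X_t)$. They preserve
\[
M=W_1H^1(X_t)=H^1(\overline X_t)
\]
and the polarization of $M$ given by an ample class on $\overline W$.

Since $F$ is a submersion along $X_0$, a compact deformation retract of $X_0$ can be pushed into $X_t$. This gives the \emph{specialization map} $\sigma\colon H_k(X_0)\to H_k(X_t)$. Under Poincar\'e duality it is the map from the stalk of $R^{2n-k}F_!\Q$ at $0$ to the nearby stalk.

\subsection{Curves with one place at infinity}\label{sec:oneplace}

Let $C=\{P(u,v)=0\}$ be a smooth plane curve of positive genus with one place at infinity, where $P$ is irreducible. We need two classical facts.

First, every curve $C_c=\{P=c\}$ is reduced and irreducible with one place at infinity, and these curves are equisingular at infinity \cite{Mo,Ab}. Thus for general $t$ and every $c$,
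\begin{equation}\label{eq:regular}
\chi(C_t)=\chi(C_c)-\sum_{p\in C_c}\mu_p,
\end{equation}
where $\mu_p$ is the Milnor number of $P$ at $p$.

Second, let $r_0$ and $r_1$ be the pole orders of $u$ and $v$ on $C$. By the Abhyankar--Moh semigroup theorem \cite{Ab}, the semigroup of pole orders of regular functions on $C$ has generators $r_0,r_1,\dots,r_h$ such that, with $d_i=\gcd(r_0,\dots,r_i)$,
\begin{equation}\label{eq:semigroup}
d_1>\dots>d_h=1,\qquad
\frac{d_{i-1}}{d_i}\,r_i\in\langle r_0,\dots,r_{i-1}\rangle\quad(1\leq i\leq h).
\end{equation}
In particular, the semigroup ring is a complete intersection.

\section{Main results}

A subring $A\subset R$ is \emph{factorially closed} if every factor in $R$ of a nonzero element of $A$ lies in $A$.

\begin{theorem}\label{th:main}
Let $F\in R$ be irreducible, and suppose that $X_0=\{F=0\}$ is smooth with $b_2(X_0)=0$ and $q(X_0)>0$. Then $F=P(u,v)$, where $u,v\in R$ are algebraically independent and $\C[u,v]$ is factorially closed in $R$. The plane curve $C_0=\{P=0\}$ is smooth. The map $(u,v)\colon X_0\to C_0$ is surjective and induces an isomorphism on $H_1$.
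\end{theorem}

This determines which cylinders over curves are hypersurfaces.

\begin{theorem}\label{th:planar}
For a smooth connected affine curve $C$, the following are equivalent.
\begin{enumerate}
\item $C$ is isomorphic to a closed curve in $\C^2$.
\item For some $m\geq0$, the cylinder $C\times\C^m$ is isomorphic to a hypersurface in $\C^{m+2}$.
\item Some smooth hypersurface $X_0$ in some $\C^N$ has a morphism $\pi\colon X_0\to C$ inducing an isomorphism on rational homology.
\end{enumerate}
If $C$ has positive genus, then any $\pi$ as in \textup{(3)} is the map $X_0\to C_0$ of Theorem~\ref{th:main} followed by an isomorphism $C_0\to C$.
\end{theorem}

\begin{corollary}\label{cor:stable}
In every positive dimension there is a smooth affine variety $Y$ with trivial tangent bundle such that no $Y\times\C^m$, $m\geq0$, is isomorphic to a hypersurface in an affine space.
\end{corollary}

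In three-space we can go on to straighten the embedding.

\begin{theorem}\label{th:rectify}
Let $C$ be a smooth connected affine curve of positive genus with one place at infinity. Let $X_0\subset\C^3$ be isomorphic to $C\times\C$, and write its equation as $P(u,v)$ according to Theorem~\ref{th:main}. If no fibre of $P\colon\C^2\to\C$ is a rational curve, then $R=\C[u,v,w]$ for some $w$.
\end{theorem}

\begin{corollary}\label{cor:AMP}
Let $f\in\C[x]$ have prime degree $p\geq5$, simple roots, and $p-1$ distinct critical values; for example, $f=x^5-x$. Then the smooth irreducible surface
\[
\{(x,y,z)\in\C^3\mid y^2=f(x)\}
\]
has the Abhyankar--Moh property.
\end{corollary}

\begin{remark}
Theorem~\ref{th:rectify} does not cover genus zero, which is the Abhyankar--Sathaye conjecture in $\C^3$. Nor does it cover genus one, where $P$ always has a rational fibre.
\end{remark}

Theorems~\ref{th:main} and~\ref{th:planar} are proved in Section~\ref{sec:structure}. Theorem~\ref{th:rectify} and Corollary~\ref{cor:AMP} are proved in Section~\ref{sec:three}, and Corollary~\ref{cor:stable} in Section~\ref{sec:example}.

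\section{Monodromy of the defining polynomial}\label{sec:monodromy}

In this section, $F$ satisfies the hypotheses of Theorem~\ref{th:main}.

\begin{lemma}\label{lem:mon}
\leavevmode
\begin{enumerate}
\item On $H^2(X_t)$, the operator $T_0-1$ is invertible, and $T_c=1$ for $c\neq0$.
\item On $H^1(X_t)$, we have $\sum_{c\in\Lambda}\rank(T_c-1)\leq b_1(X_t)$.
\item The map $\sigma$ is an isomorphism from $H_1(X_0)$ onto $\ker(T_0-1)\subset H_1(X_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the perverse sheaves $\cP_k={}^p\mathcal{H}^{n-k}(RF_!\Q[N])$ on $\C$. Over $\C\setminus\Lambda$, the sheaf $\cP_k[-1]$ is the local system with fibre $H_c^{2n-k}(X_t)=H_k(X_t)$.

A perverse sheaf on $\C$ has compactly supported cohomology only in degrees $0$ and $1$. So the perverse Leray spectral sequence converging to $H_c^*(\C^N)$ degenerates. Its abutment is concentrated in degree $2N$, whence $H_c^*(\C,\cP_k)=0$ for $k\geq1$. The Euler characteristic of $\cP_k$ is therefore zero, which means that
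\begin{equation}\label{eq:count}
\sum_{c\in\Lambda}\dim\phi_c\cP_k=b_k(X_t)\qquad(k\geq1).
\end{equation}

At each $c$ there is an exact sequence
\[
0\to\mathcal{H}^{-1}(\cP_k)_c\to\psi_c\cP_k\xrightarrow{\mathrm{can}}\phi_c\cP_k\to\mathcal{H}^0(\cP_k)_c\to0,
\]
and $\mathrm{var}\circ\mathrm{can}=T_c-1$. Hence $\rank(T_c-1)\leq\dim\phi_c\cP_k$, and \eqref{eq:count} gives (2).

Since $H_c^0(\C,-)$ is left exact on perverse sheaves, $\cP_k$ has no nonzero subobject supported at a point. Equivalently, $\mathrm{var}$ is injective. So $\mathcal{H}^{-1}(\cP_k)_0=\ker(T_0-1)$. Base change for $RF_!$ and Poincar\'e duality on $X_0$ now give exact sequences
\begin{equation}\label{eq:stalk}
0\to\mathcal{H}^0(\cP_{k+1})_0\to H_k(X_0)\xrightarrow{\sigma}\ker\bigl(T_0-1\mid H_k(X_t)\bigr)\to0.
\end{equation}

Take $k=2$. As $H_2(X_0)=0$, the operator $T_0-1$ is invertible on $H_2(X_t)$. So $\mathrm{can}$ is injective at $0$. By \eqref{eq:count} it is bijective, and $\phi_c\cP_2=0$ for $c\neq0$. This proves (1) and shows that $\mathcal{H}^0(\cP_2)_0=0$. Now \eqref{eq:stalk} for $k=1$ is (3).
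\end{proof}

\begin{lemma}\label{lem:M}
The operator $T_0$ fixes a nonzero element of $M$, and some $T_c$ with $c\neq0$ is not the identity on $M$.
\end{lemma}

\begin{proof}
The constructions of the previous proof lift to mixed Hodge modules \cite{Sai}. Thus $H_c^{2n-1}(X_0)=\mathcal{H}^{-1}(\cP_1)_0$ is a mixed Hodge substructure of the unipotent nearby cycles of $\cP_1$ at $0$.

The variation $H_c^{2n-1}(X_t)$ has two graded pieces. One is a Tate twist of the dual of $M$, and the other has the single Hodge type $(n-1,n-1)$. Suppose that $1$ is not an eigenvalue of $T_0$ on $M$. Then only the second piece contributes to the unipotent nearby cycles. So $H^1(X_0)$ is purely of type $(1,1)$, which contradicts $q(X_0)>0$.

Hence $T_0$ fixes a nonzero element of $M$. By the global invariant cycle theorem \cite[4.1.1]{De}, the elements of $M$ fixed by all the $T_c$ come from $H^1(\overline W)$. This group is zero because $\overline W$ is rational. The second claim follows.
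\end{proof}

\begin{lemma}\label{lem:prop}
Any two holomorphic one-forms on $\overline X_t$ have zero wedge product.
\end{lemma}

\begin{proof}
Suppose first that $T_0=1$ on $H^1(X_t)$. Then all cup products of classes of degree one are $T_0$-invariant, hence zero by Lemma~\ref{lem:mon}(1). Lemma~\ref{lem:cup} finishes this case.

Otherwise, Lemma~\ref{lem:mon}(2) gives $\sum_{c\neq0}\rank(T_c-1)<b_1(X_t)$. So some nonzero $a\in H^1(X_t)$ is fixed by every $T_c$ with $c\neq0$. Put
\[
L=\{b\in M_\R\mid\omega(b)\wedge\omega(a)=0\}.
\]
As $\omega(a)\neq0$, it is enough to prove $L=M_\R$. The space $\omega(L)$ is a complex vector space, so $L$ is a real Hodge substructure. Hence $M_\R=L\oplus L^\perp$ with respect to the polarization.

Choose $c\neq0$ with $T_c\neq1$ on $M$. Since $T_c=1$ on $H^2(X_t)$, classes $e$ and $b$ of degree one satisfy
\begin{equation}\label{eq:orth}
T_ce=e\quad\Longrightarrow\quad e\cup(T_c-1)b=(T_c-1)(e\cup b)=0.
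\end{equation}
Taking $e=a$ and using Lemma~\ref{lem:cup}, we obtain $(T_c-1)M_\R\subset L$. As $T_c$ is an isometry, it therefore fixes $L^\perp$ pointwise.

Now let $e\in L^\perp$, and pick a nonzero $b'\in(T_c-1)M_\R$. By \eqref{eq:orth}, we have $\omega(e)\wedge\omega(b')=0$. We also have $\omega(b')\wedge\omega(a)=0$ and $\omega(b')\neq0$. It follows that $\omega(e)\wedge\omega(a)=0$. So $e\in L\cap L^\perp=0$.
\end{proof}

\section{Factorially closed subrings}

For at most three variables, the next lemma is contained in \cite{CGM}. We derive the general case from three known results.
\begin{enumerate}[label=(\alph*)]
\item If $K\subset\Frac R$ is a subfield of transcendence degree at most two over $\C$, then $K\cap R$ is finitely generated \cite{Za}.
\item Let $Z$ be a normal affine surface whose smooth locus $Z^\circ$ has logarithmic Kodaira dimension $-\infty$. Then $Z^\circ$ has an open subset that is either a product of a curve with $\C$, or the complement of a finite set in $(\C^2\setminus0)/G$. Here $G\neq1$ is a finite linear group acting freely \cite{MT}.
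\item A factorial affine surface with only constant units and with a nontrivial action of the additive group is isomorphic to $\C^2$ \cite[Theorem~1]{Mi}.
\end{enumerate}

\begin{lemma}\label{lem:fc}
Let $K\supset\C$ be a subfield of transcendence degree two that is algebraically closed in $\Frac R$. Suppose that $A=K\cap R$ is factorially closed and has fraction field $K$. Then $A=\C[u,v]$ for some $u$ and $v$. The map $\Phi=(u,v)\colon\C^N\to\C^2$ has irreducible general fibre, contracts no divisor to a point, and omits only finitely many points.
\end{lemma}

\begin{proof}
The ring $A$ is factorial, its units are constant, and it is finitely generated by~(a). Put $Z=\Spec A$, and let $\Phi\colon\C^N\to Z$ be the natural map. Its general fibre is irreducible because $K$ is algebraically closed in $\Frac R$.

If $g\in R$ is prime and $gR\cap A\neq0$, then $g\in A$ and $gR\cap A=gA$. So no divisor is contracted to a point. Every prime of $A$ is such a $g$, so every curve of $Z$ is dominated by a divisor. Hence $\Phi$ omits only finitely many points.

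The complement of $\Phi^{-1}(Z^\circ)$ has codimension at least two. So $\Phi^{-1}(Z^\circ)$ is simply connected. As the general fibre is connected, $Z^\circ$ is simply connected too. Moreover, $\Phi^{-1}(Z^\circ)$ contains a general line of $\C^N$. Thus $Z^\circ$ is dominated by the product of a curve with $\C$, and (b) applies.

Suppose that $Z^\circ$ has an open subset $U$ of the second kind in (b). Then $U$ has only constant units. Since $A$ is factorial, $Z\setminus U$ contains no curve. Therefore $\pi_1(Z^\circ)=\pi_1(U)=G\neq1$, a contradiction.

So $Z$ has an open subset $\Spec A_0[s]$ with $\Spec A_0$ a curve. Its complement is a divisor, whence $A_0[s]=A[1/a]$ for some $a\in A$. Being a unit, $a$ lies in $A_0$. For large $m$, the derivation $a^m\partial/\partial s$ preserves $A$ and is locally nilpotent. Now (c) gives $Z\simeq\C^2$.
\end{proof}

\section{Functions on the Albanese pencil}\label{sec:pencil}

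We return to the hypotheses of Theorem~\ref{th:main}. By Lemmas~\ref{lem:M} and~\ref{lem:prop}, the Albanese image of $\overline X_t$ is a curve $S_t$. This holds for all small $t\neq0$, hence for general $t$. As always in this situation, $S_t$ is smooth, the map $\overline X_t\to S_t$ has connected fibres, and $H^1(S_t)=M$.

Take the image of the generic fibre of $\overline W\to\mathbb{P}^1$ in its Albanese torsor, and spread it out. After enlarging $\Lambda$, we obtain a smooth projective family of curves $S\to\C\setminus\Lambda$ with fibres $S_t$, and a morphism
\[
\alpha\colon F^{-1}(\C\setminus\Lambda)\to S
\]
over $\C\setminus\Lambda$ with irreducible general fibre. The field $K=\C(S)$ contains $F$, has transcendence degree two, and is algebraically closed in $\Frac R$.

Call a prime $g\in R$ \emph{vertical} if the divisor $\{g=0\}$ does not dominate $S$. This includes the components of the fibres of $F$.

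\begin{lemma}[Main Lemma]\label{lem:main}
Every vertical prime belongs to $K$. The ring $A=K\cap R$ is factorially closed and has fraction field $K$.
\end{lemma}

\begin{proof}
Let $g$ be vertical, and put $X_t'=X_t\setminus\{g=0\}$. Enlarge $\Lambda$ so that the $X'_t$ form a fibre bundle over $\C\setminus\Lambda$ and the sets $Z_t=\alpha(X_t\cap\{g=0\})$ are finite. Let $\gamma\in H^1(X'_t)$ be the class of $dg/(2\pi ig)$. It is invariant under monodromy, so the map
\[
\lambda\colon M\to H^2(X'_t),\qquad b\mapsto b\cup\gamma
\]
commutes with the $T_c$.

We claim that every $\lambda(b)$ is the restriction of a class on $X_t$. Represent $b$ by a closed $C^\infty$ one-form $\beta$ on $S_t$. After subtracting an exact form, we may assume that $\beta$ vanishes near the finite set $Z_t$. Then $\alpha^*\beta\wedge dg/g$ extends by zero to a closed form on $X_t$, which proves the claim.

By Lemma~\ref{lem:mon}(1), the $T_c$ with $c\neq0$ therefore act trivially on the image of $\lambda$. So $\lambda$ vanishes on $(T_c-1)M$, and $\ker\lambda\neq0$ by Lemma~\ref{lem:M}. By parallel transport, this holds for every $t\notin\Lambda$.

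For a nonzero $b\in\ker\lambda$, Lemma~\ref{lem:cup} on $X'_t$ gives $\omega(b)\wedge dg=0$. The form $\omega(b)$ is nonzero and is pulled back from $S_t$. Hence $g$ is constant on the general fibre of $\alpha$. So $g$ is algebraic over $K$, and therefore $g\in K$.

Finally, a nonzero element of $K$ is a unit at the generic point of every divisor dominating $S$. So it is a constant times a product of integer powers of vertical primes. These primes lie in $A$, and both claims about $A$ follow.
\end{proof}

\section{Hypersurfaces pulled back from plane curves}\label{sec:structure}

\subsection{Proof of the structure theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{lem:main} and~\ref{lem:fc}, we have $A=\C[u,v]$. Since $F\in A$, we can write $F=P(u,v)$, and $P$ is irreducible. Put $\Phi=(u,v)$ and $C_t=\{P=t\}$. After enlarging $\Lambda$, we may assume for $t\notin\Lambda$ that $C_t$ is smooth and that $\Phi\colon X_t\to C_t$ is surjective and birationally equivalent to $X_t\to S_t$.

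We first show that
\begin{equation}\label{eq:inj}
\Phi_*\circ\sigma\colon H_1(X_0)\to H_1(C_t)\quad\text{is injective.}
\end{equation}
Let $E\subset H^1(X_t)$ be the generalized eigenspace of $T_0$ for the eigenvalue $1$. By Lemma~\ref{lem:mon}(3), the transpose of $\sigma$ maps $E$ onto $H^1(X_0)$. So it suffices to prove $E\subset\Phi^*H^1(C_t)$.

Let $a\in E$, and let $b\in M$ be nonzero and fixed by $T_0$. Then $a\cup b$ is killed by a power of $T_0-1$, so it is zero by Lemma~\ref{lem:mon}(1). Thus $\omega(a)\wedge\omega(b)=0$, and $\omega(a)$ vanishes on the general fibre of $\Phi$. So does the antiholomorphic part of $a$, which comes from $S_t$. Hence $a$ restricts to zero on the general fibre.

Take a Zariski open $U\subset C_t$ over which $\Phi$ is a fibre bundle. By the Leray sequence, $a=\Phi^*a'$ on $\Phi^{-1}(U)$ for some $a'\in H^1(U)$. Let $p\in C_t\setminus U$. A meridian of a component of the nonempty fibre over $p$ bounds in $X_t$, and it maps to a positive multiple of a small loop around $p$. So $a'$ vanishes on this loop. Thus $a'$ extends to $C_t$. As $H^1(X_t)$ injects into $H^1(\Phi^{-1}(U))$, we get $a\in\Phi^*H^1(C_t)$. This proves \eqref{eq:inj}.

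Now put $C^\circ=\Phi(X_0)$, a cofinite subset of $C_0$. Since $dF=\Phi^*dP$ vanishes nowhere on $X_0$, the function $P$ is a submersion along $C^\circ$. So $C^\circ$ is smooth and has a specialization map $\sigma'\colon H_1(C^\circ)\to H_1(C_t)$, with $\sigma'\Phi_*=\Phi_*\sigma$.

A dominant morphism of smooth connected varieties is surjective on rational $H_1$. So \eqref{eq:inj} shows that $H_1(X_0)\to H_1(C^\circ)$ is an isomorphism and that $\sigma'$ is injective.

It remains to prove $C^\circ=C_0$. Suppose that $p\in C_0\setminus C^\circ$, and let $B$ be a small ball around $p$. The cycle $C_0\cap\partial B$ is the sum of the loops around a nonempty set of punctures of $C^\circ$. This set omits the punctures at infinity, so the cycle is nonzero in $H_1(C^\circ)$. Its image under $\sigma'$ is the boundary of $C_t\cap B$. This contradicts the injectivity of $\sigma'$.
\end{proof}

\subsection{Curves that are stably hypersurfaces}

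\begin{proof}[Proof of Theorem~\ref{th:planar}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. A smooth affine curve of genus zero is isomorphic to a plane curve $y\,g(x)=1$. So assume (3) with $C$ of positive genus. Then Theorem~\ref{th:main} applies to $X_0$.

Both $\pi\colon X_0\to C$ and $\Phi\colon X_0\to C_0$ induce isomorphisms on $H^1$. So a nonzero holomorphic one-form on $\overline X_0$ is pulled back from both curves. Hence $\C(C)$ and $\C(C_0)$ have the same algebraic closure in $\C(X_0)$. Let $D$ be the image of $X_0$ in the normalization of $C$ in that field. Then $D$ is a smooth affine curve, and both $\pi$ and $\Phi$ factor through the surjection $X_0\to D$.

The maps $H^1(C)\to H^1(D)\to H^1(X_0)$ are injective and their composite is bijective. So $\chi(D)=\chi(C)=\chi(C_0)<0$. If $D\to C$ has degree $d$, and $d_p\leq d$ points lie over $p$, then
\[
\chi(D)=d\,\chi(C)-\sum_{p\in C}(d-d_p).
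\]
This forces $d=1$ and $d_p=1$ for all $p$. So $D\to C$ is an isomorphism. The same argument applies to $D\to C_0$.
\end{proof}

\section{Cylinders in three-space}\label{sec:three}

In Sections~\ref{sec:sheaf}--\ref{sec:slice} we prove Theorem~\ref{th:rectify}, whose hypotheses we assume. By Theorem~\ref{th:planar}, the map $\Phi=(u,v)\colon\C^3\to\C^2$ restricts over $C_0\simeq C$ to the projection $C\times\C\to C$. In particular, Section~\ref{sec:oneplace} applies to $P$.

\subsection{The sheaf of reduced fibre homology}\label{sec:sheaf}

By Lemma~\ref{lem:fc}, the nonempty fibres of $\Phi$ have pure dimension one, so $\Phi$ is flat. Its fibres over $C_0$ are reduced affine lines, so it is smooth along $X_0$. Primes of $A=\C[u,v]$ stay prime in $R$, so the preimage of every irreducible curve is reduced and irreducible. By generic smoothness, all but finitely many fibres of $\Phi$ are therefore nonempty and generically reduced.

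Let $k$ be a field of coefficients. Since $\Phi^!k=k[2]$, adjunction gives a trace map, and we define $\cQ$ by the triangle
\[
\cQ\longrightarrow R\Phi_!k[3]\longrightarrow k[1]\xrightarrow{+1}.
\]
The trace induces the isomorphism $H_c^6(\C^3;k)\to H_c^4(\C^2;k)$. It is also an isomorphism on the stalks over $C_0$. Hence
\begin{equation}\label{eq:Qzero}
H_c^*(\C^2,\cQ)=0,\qquad \cQ|_{C_0}=0.
\end{equation}

The stalk of $R^2\Phi_!k$ has a basis indexed by the irreducible components of the fibre, and the trace sends each reduced component to $1$. The complex $\cQ$ has at most three nonzero cohomology sheaves:
\begin{itemize}
\item $\mathcal{H}^{-2}\cQ=R^1\Phi_!k$;
\item $\cK=\mathcal{H}^{-1}\cQ$, the kernel of $R^2\Phi_!k\to k$, whose support has dimension at most one;
\item $\mathcal{H}^0\cQ$, the cokernel of the same map, whose support is finite.
\end{itemize}
So $\cQ$ lies in perverse degrees $\leq0$. As $\Phi$ is affine, $R\Phi_!k[3]$ lies in perverse degrees $\geq0$. So does the constant sheaf $k$ on $\C^2$, and hence so does $\cQ$. Thus $\cQ$ is perverse.

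\subsection{The general fibre}

\begin{lemma}\label{lem:line}
The general fibre of $\Phi$ is an affine line.
\end{lemma}

\begin{proof}
Take $k=\Q$, and let $e(p)$ be the Euler characteristic of the stalk $\cQ_p$. Its general value $r$ is the first Betti number of the general fibre. We must show $r=0$.

Let $\Delta_i$ be the irreducible curves on which the general value of $e$ differs from $r$, and write that value as $r-m_i$. By perversity, the stalks of $\mathcal{H}^{-2}\cQ$ have dimension at most $r$, so $m_i>0$. Let $\sum'$ denote a sum over those $\Delta_i$ on which $P$ is not constant.

For $p\in C_c$, the integral of $e$ with respect to Euler characteristic over the Milnor fibre of $P$ at $p$ is
\[
e'(p)=r(1-\mu_p)-\sum\nolimits' m_i\,(\Delta_i\cdot C_c)_p.
\]
The perverse sheaf $\phi_{P-c}\cQ$ on $C_c$ has stalk Euler characteristic $e-e'$.

Put $h(c)=\int_{C_c}e\,d\chi$. For general $t$ we have
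\[
h(t)=r\chi(C_t)-\sum\nolimits' m_i\deg(P|_{\Delta_i}).
\]
The degree of $P$ on $\Delta_i$ is at least $\sum_p(\Delta_i\cdot C_c)_p$. With \eqref{eq:regular}, this gives $h(t)\leq\int_{C_c}e'\,d\chi$. Therefore
\begin{equation}\label{eq:jump}
h(c)-h(t)\geq\chi(C_c,\phi_{P-c}\cQ).
\end{equation}

The affine curve $C_c$ is irreducible and not rational, so its normalization $\widetilde C_c$ has negative Euler characteristic. A simple perverse sheaf on $C_c$ is either a skyscraper or the intermediate extension of a local system of some rank $\rho>0$. In the first case its Euler characteristic is $1$, and in the second it is at least $-\rho\chi(\widetilde C_c)$. So the right-hand side of \eqref{eq:jump} is positive unless $\phi_{P-c}\cQ=0$.

On the other hand, \eqref{eq:Qzero} and $\chi(\C^*)=0$ give
\[
0=\int_{\C^*}h\,d\chi=\sum_{c\neq0}\bigl(h(c)-h(t)\bigr).
\]
Hence $\phi_{P-c}\cQ=0$ for all $c\neq0$, and $e=e'$ outside $C_0$. In particular, no $C_c$ with $c\neq0$ is among the $\Delta_i$.

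The polynomial $P$ has a critical point $p$. Otherwise, \eqref{eq:regular} would give $\chi(C_0)=\chi(\C^2)=1$, although $C_0$ has positive genus. As $C_0$ is smooth, $c=P(p)$ is nonzero.

For a general affine linear function $\ell$ vanishing at $p$, the perverse sheaf $\phi_\ell\cQ$ is supported at $p$ in a neighbourhood of $p$. Its stalk Euler characteristic is therefore nonnegative, that is,
\[
e(p)\geq r-\sum\nolimits' m_i\mult_p\Delta_i.
\]
Substituting $e(p)=e'(p)$, we get
\[
-r\mu_p\geq\sum\nolimits' m_i\bigl((\Delta_i\cdot C_c)_p-\mult_p\Delta_i\bigr)\geq0.
\]
Since $\mu_p>0$, we conclude that $r=0$.
\end{proof}

\subsection{Reducible fibres}\label{sec:reducible}

\begin{lemma}\label{lem:irr}
The map $\Phi$ is surjective, and its fibre over the general point of every irreducible curve is irreducible.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:line}, the support of $\cQ$ has dimension at most one for every $k$. By perversity, $\mathcal{H}^{-2}\cQ=0$, and $\cK$ has no nonzero section with finite support. The triangle $\cK[1]\to\cQ\to\mathcal{H}^0\cQ$ and \eqref{eq:Qzero} give
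\begin{equation}\label{eq:K}
H_c^1(\C^2,\cK)=0.
\end{equation}

Let $\Delta$ be the union of the irreducible curves over whose general point the fibre is reducible. Then $\cK$ is supported on $\Delta$. Suppose $\Delta\neq\emptyset$. Choose a smooth dense open $j\colon U\to\Delta$ over which the fibres are generically reduced and their components form a covering space. Then $\cL=j^*\cK$ is a local system.

For any local system $\cL'$ on $U$, the sheaf $j_*\cL'$ has no nonzero section with compact support, because the components of $\Delta$ are affine. Now $\cK$ is a subsheaf of $j_*\cL$, and the quotient has finite support. The sections of this quotient therefore inject into the group \eqref{eq:K}. So $\cK=j_*\cL$.

Let $\Delta_1$ be a component of $\Delta$. Let $G_1,\dots,G_s$ be the components of the fibre over its general point, so $s\geq2$.

First, $\Delta_1$ does not meet $C_0$. Suppose that $p$ is a common point. Then $\Phi$ has a holomorphic section near $p$, passing through its smooth locus. On a punctured branch of $\Delta_1$ at $p$, this section singles out a component, say $G_1$. With $k=\Q$, the class $s[G_1]-\sum_i[G_i]$ defines a nonzero element of $(j_*\cL)_p=\cK_p$. This contradicts \eqref{eq:Qzero}.

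Second, the normalization $\nu\colon\widetilde\Delta_1\to\Delta_1$ is an affine line. To see this, take a field $k$ whose characteristic is a prime dividing $s$. Then $\sum_i[G_i]$ spans a constant subsystem $\cL_1$ of $\cL$ over $U\cap\Delta_1$. So $\nu_*k=j_*\cL_1$ is a subsheaf of $\cK$. The quotient embeds into $j_*(\cL/\cL_1)$, and so has no nonzero section with compact support. By \eqref{eq:K}, we get $H_c^1(\widetilde\Delta_1;k)=0$, whence $\widetilde\Delta_1\simeq\C$.

Thus $P\circ\nu$ is a polynomial in one variable without zeros, so it is constant. Then $\Delta_1$ is a rational fibre of $P$, contrary to the hypothesis. Hence $\Delta=\emptyset$ and $\cK=0$.

Now $\cQ=\mathcal{H}^0\cQ$ has finite support, so it is zero by \eqref{eq:Qzero}. In particular, no fibre of $\Phi$ is empty.
\end{proof}

\subsection{The third coordinate}\label{sec:slice}

The remaining step is the standard descent to a slice; compare \cite{RS}.

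\begin{proof}[Proof of Theorem~\ref{th:rectify}]
The affine line has no nontrivial forms in characteristic zero. So Lemma~\ref{lem:line} gives $R\otimes_AK=K[w]$ for some $w\in R$, where $K=\Frac A$. A suitable $A$-multiple $\delta$ of $\partial/\partial w$ is a locally nilpotent derivation of $R$ with kernel $A$, and $\delta(w)\in A\setminus0$. Among all pairs $(\delta,w)$ with these properties, choose one for which $\delta(w)$ has the fewest prime factors, counted with multiplicity.

Suppose that a prime $g\in A$ divides $\delta(w)$. If $\delta(R)\subset gR$, then the pair $(\delta/g,w)$ contradicts minimality. So $\delta$ induces a nonzero derivation of the two-dimensional domain $R/gR$. It kills $A/gA$ and the class $\overline w$. Hence $\overline w$ is algebraic over $A/gA$.

By Lemma~\ref{lem:irr}, the field $\Frac(A/gA)$ is algebraically closed in $\Frac(R/gR)$, so it contains $\overline w$. By the same lemma, $R/gR$ is faithfully flat over $A/gA$. So $\overline w\in A/gA$. Write $w=a+gw'$ with $a\in A$ and $w'\in R$. Then $\delta(w')=\delta(w)/g$, which again contradicts minimality.

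Thus $\delta(w)$ is a nonzero constant, and therefore $R=A[w]$.
\end{proof}

\subsection{The Abhyankar--Moh property}

We need the uniqueness of the plane embedding of our curves. Results of this kind are known \cite{AS,Ne}; we include the short argument.

\begin{lemma}\label{lem:plane}
Let $C=\{y^2=f(x)\}$ be as in Corollary~\ref{cor:AMP}. Every closed embedding $(u,v)\colon C\to\C^2$ differs from $(x,y)$ by an automorphism of $\C^2$.
\end{lemma}

\begin{proof}
Compose with an automorphism that minimizes the sum $r_0+r_1$ of the pole orders of $u$ and $v$. Then neither order divides the other. Indeed, if $r_1=mr_0$, then subtracting a multiple of $u^m$ from $v$ lowers the sum, and symmetrically.

In the notation of \eqref{eq:semigroup}, we claim that $r_i\neq d_i$ for $i\geq1$. This holds for $i=1$. Let $i\geq2$ be the least index for which it fails. By \eqref{eq:semigroup}, the number $d_{i-1}$ is a sum of numbers $r_j$ with $j<i$. These are positive multiples of $d_{i-1}$, so $d_{i-1}=r_j$ for some $j<i$. Then $r_j$ divides $r_0$ and $r_1$, so $j\geq2$. Also $r_j=d_j$, which contradicts the choice of $i$.

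Hence for $1\leq i<h$, the number $r_i$ is a proper multiple of $d_i>1$, and so is not prime. The semigroup of $C$ is $\langle2,p\rangle$, so both $2$ and $p$ occur among the $r_i$. Thus $\{r_0,r_h\}=\{2,p\}$. The prime $r_0$ does not divide $r_1$, so $d_1=1$ and $h=1$.

After exchanging $u$ and $v$ if necessary, we therefore have $u=ax+b$ and $v=a'y+g(x)$ on $C$, with $a,a'\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AMP}]
Let $\iota\colon C\times\C\to\C^3$ be a closed embedding. Write the equation of its image as $P(u,v)$ by Theorem~\ref{th:main}. By Theorem~\ref{th:planar} and Lemma~\ref{lem:plane}, we may choose the generators $u$ and $v$ so that $\iota^*u=x$ and $\iota^*v=y$. Then $P=v^2-f(u)$ up to a constant factor.

The critical values of $f$ are distinct, so every polynomial $f+c$ has at least $p-2\geq3$ simple roots. Hence no fibre of $P$ is rational. Theorem~\ref{th:rectify} provides $w$ such that $(u,v,w)$ is an automorphism of $\C^3$.

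The function $\iota^*w$ generates $\cO(C)[z]$ over $\cO(C)$, and the units of $\cO(C)$ are constant. So $\iota^*w=az+b(x,y)$ with $a\in\C^*$ and $b$ a polynomial. The inverse of the automorphism $\bigl(u,v,(w-b(u,v))/a\bigr)$ extends $\iota$.

Finally, $x^5-x$ has simple roots. Its critical values are the four distinct numbers $-4\xi/5$ with $5\xi^4=1$.
\end{proof}

\section{Counterexample for stable embeddings}\label{sec:example}

By Theorem~\ref{th:planar}, Corollary~\ref{cor:stable} only requires a smooth affine curve with trivial tangent bundle that is not a plane curve. Such curves are known \cite{Ab,Sa}. Here is one that is easy to check.

\subsection{The curve}

Let $B$ be a smooth projective curve of genus two, and let $p\in B$ be a point that is not a Weierstrass point. Put $\cL=\cO_B(8p-K_B)$, a line bundle of degree $6$. The bundle $\cL^2(-p)$ is very ample, so it has a reduced divisor $D$ not containing $p$.

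Let $\pi\colon\overline C\to B$ be the double cover defined by $\cL$ and branched along $p+D$. It is a smooth curve of genus $9$. Let $\infty$ be the point over $p$, and put $C=\overline C\setminus\{\infty\}$.

\subsection{Computation of the semigroup}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
The canonical bundle of $\overline C$ is
\[
\pi^*\bigl(\cO_B(K_B)\otimes\cL\bigr)=\cO_{\overline C}(16\,\infty).
\]
So $C$ has trivial tangent bundle.

For every $j$ we have
\[
\pi_*\cO_{\overline C}(2j\,\infty)=\cO_B(jp)\oplus\cL^{-1}(jp),
\]
and the second summand has negative degree for $j\leq5$. So the functions on $C$ with pole order at most $10$ come from $B$. The semigroup of $B$ at $p$ is $\langle3,4,5\rangle$. Hence the positive pole orders on $C$ not exceeding $10$ are exactly $6$, $8$ and $10$.

These three numbers are minimal generators of the semigroup of $C$, and there must also be an odd one. So the local ring of the associated monomial curve has multiplicity $6$ and embedding codimension at least $3$. A complete intersection of embedding codimension at least $3$ has multiplicity at least $2^3$. By Section~\ref{sec:oneplace}, the curve $C$ is therefore not a plane curve.

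For $d\geq1$, put $Y=C\times\C^{d-1}$. It has dimension $d$ and trivial tangent bundle. By Theorem~\ref{th:planar}, no $Y\times\C^m$ is a hypersurface.
\end{proof}

\end{document}
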